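# The sharp form of the Bober–Goldmakher inequality for the least nonresidue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bober and Goldmakher showed that bounds for long character sums imply bounds for the least nonresidue. We replace their linear inequality by an optimal nonlinear one. Combined with the recently proved zero-free half-plane for Dirichlet $L$-functions, it strictly improves both their bound and the direct consequence of the half-plane, over an explicit range of Pólya–Vinogradov constants. We also construct Legendre symbols attaining equality. These disprove the conjecture of Bober and Goldmakher on the best constant.

## 1. Introduction

For a nonprincipal character $\chi \bmod q$ put
$$S_\chi(t)=\sum_{n\le t}\chi(n),\qquad M(\chi)=\max_t|S_\chi(t)|,\qquad n_\chi=\min\{n:\chi(n)\ne0,1\}.$$
Write $\psi_3=(\frac{\cdot}{3})$ and $c_0=2(\sqrt e-1)=1.2974\ldots$.

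### Known results

Let $\xi\bmod k$ and $\psi \bmod \ell$ be odd primitive characters with $(k,\ell)=1$. Bober and Goldmakher [BG, Theorem 3] proved
$$\log n_\xi\le \frac{\pi}{c_0}\frac{M(\xi\psi)}{\sqrt k}+O(\sqrt\ell). \tag{1}$$
Their proof uses $\xi(n)=1$ for all $n<n_\xi$, so it applies when $k$ has no prime factor below $n_\xi$.

Their main theorem comes from the case $\psi=\psi_3$. Suppose $M(\chi)\le\sqrt q\,h(q)$ for even primitive characters of order $g$, where $(\log q)/h(q)$ is nondecreasing. Then
$$n_\xi\ll\exp\big(\pi\sqrt3\,h(k)/c_0\big) \tag{2}$$
for such $\xi$ of order $g$ with $3\nmid k$. They conjectured [BG, Conjecture 4] that, for $\psi=\psi_3$, the constant $c_0$ in (1) can be replaced by $e^\gamma+o(1)$. Later work [FG, Ma, GM] extends the principle to short character sums and $L$-values. For the least nonresidue, [GM, Corollary 2] has the same constant $c_0$.

In 2026 OpenAI [OAI, Theorem 1.1] proved that no Dirichlet $L$-function vanishes in $\operatorname{Re}s>7/8$. The boundary has since been lowered slightly, to $0.874958$ in [Li] and to $0.8748867$ in [AM]. Throughout, fix $\theta\in[\frac12,\frac78]$ such that no Dirichlet $L$-function vanishes in $\operatorname{Re}s>\theta$, and put
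$$Z=1/(1-\theta).$$
Thus $Z=8$ is admissible, [AM] allows $Z=7.993$, and GRH would allow $Z=2$. Implied constants may depend on $\theta$. A classical argument (see [An] and [Mo, Ch. 9]) gives
$$n_\xi\ll(\log k)^Z. \tag{3}$$

In view of (3), the relevant hypothesis on even primitive characters is now
$$M(\chi)\le(\lambda+o(1))\frac{e^\gamma}{\pi\sqrt3}\sqrt q\log\log q. \tag{$\mathrm{PV}_\lambda$}$$
Granville and Soundararajan [GS2] obtained $\lambda=2$ on GRH and conjectured $\lambda=1$. Under $(\mathrm{PV}_\lambda)$, the bounds (2) and (3) give
$$n_\xi\le(\log k)^{\min(e^\gamma\lambda/c_0,\ Z)+o(1)}. \tag{4}$$
This is the best previous result known to me. In it, the hypothesis gains nothing over (3) once $\lambda\ge0.729Z$.

### New results

For $B\ge1$, let $\sigma_B$ vanish on $(-\infty,0]$, equal $1$ on $(0,1]$, be continuous on $(0,\infty)$, and satisfy
$$u\sigma_B'(u)=-2\sigma_B(u-1)+\sigma_B(u-B)\qquad(u>1,\ u\neq B).$$
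Define
$$F_B(u)=\int_0^u\sigma_B(v)\,dv,\qquad \Phi(a)=a\sup_{u\ge0}F_{1/a}(u)\quad(0<a\le1),\qquad\Phi(0)=0.$$

**Proposition 1.** *The function $\Phi$ is an increasing bijection $[0,1]\to[0,e^\gamma]$ with Lipschitz inverse, and*
$$\Phi(a)=\begin{cases}c_0a,&0\le a\le e^{-1/2},\\ c_0a+(\sqrt e\,a-1)^2,&e^{-1/2}\le a\le 2/e.\end{cases}$$
*Also $\Phi(a)\ge e^\gamma a^2$ for all $a$, and $\Phi(a)>c_0a$ for all $a>e^{-1/2}$.*

Set $\Phi^{-1}(t)=1$ for $t>e^\gamma$.

**Theorem A.** *Let $\xi$ be an odd primitive character modulo $k\ge5$, and let $\chi\bmod q$ be the even primitive character inducing $\xi\psi_3$. Put $z=(\log k)^Z$ and $\kappa=\prod_{p\mid k,\ p\ne3,\ p<n_\xi}(1-1/p)$. Then*
$$\log n_\xi\le\Phi^{-1}\!\left(\frac{\pi\sqrt3\,M(\chi)}{\kappa\sqrt q\,\log z}\right)\log z+O(1/\kappa).$$

Since $\Phi^{-1}(t)\le\min(t/c_0,1)$, this contains (2) and (3) when $\kappa=1$. It is strictly stronger than both when $c_0e^{-1/2}<t<e^\gamma$. It also allows $3\mid k$.

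**Corollary.** *Assume $(\mathrm{PV}_\lambda)$ for even primitive characters of order $g$. Let $\xi\bmod k$ be odd and primitive of order $g$, with $3\nmid k$ and $\kappa=1$ (for example, let $k>3$ be prime). Then*
$$n_\xi\le(\log k)^{A(\lambda)+o(1)},\qquad A(\lambda)=Z\,\Phi^{-1}(e^\gamma\lambda/Z)\le\sqrt{\lambda Z}.$$
*The exponent $A(\lambda)$ never exceeds that in (4), and it is strictly smaller whenever $0.442Z\le\lambda<Z$.*

In particular, every $\lambda<Z$ now improves (3). For $Z=8$ the comparison is as follows.

| $\lambda$ | 4 | 5 | 5.8 | 7 |
|---|---|---|---|---|
| exponent in (4) | 5.49… | 6.86… | 7.96… | 8 |
| $A(\lambda)$ is at most | 5.41 | 6.33 | 6.82 | 7.49 |

On GRH, the exponent at $\lambda=1$ falls from $1.3727\ldots$ in [BG, Corollary 2] to $1.3524\ldots$.

Theorem A follows from a general inequality. For a completely multiplicative $f$, let $f_{\le z}$ and $f_{>z}$ be its restrictions to the integers all of whose prime factors are $\le z$, respectively $>z$. Write $L_f(x)=\sum_{n\le x}f(n)/n$, and consider the condition
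$$|L_{f_{>z}}(x)-1|\le C/\log z\qquad\text{for all }x\ge1. \tag{5}$$
The half-plane gives (5) for $f=\xi$ with $z=(\log k)^Z$.

**Theorem B.** *Let $\xi\bmod k$ and $\psi\bmod\ell$ be odd primitive characters with $\psi\neq\bar\xi$, and let $\chi\bmod q$ be the primitive character inducing $\xi\psi$. Suppose $\xi$ satisfies (5) for some $z\ge2$. Put*
$$a=\min\Big(1,\frac{\log n_\xi}{\log z}\Big),\qquad\kappa=\prod_{p\mid k,\ p\nmid\ell,\ p<n_\xi}\Big(1-\frac1p\Big).$$
*Then*
$$M(\chi)\ge\frac\kappa\pi\sqrt{\frac q\ell}\;\Phi(a)\log z-O_C(\sqrt q).$$

This is best possible for every $a$ and every $\psi$.

**Theorem C.** *Fix $a\in(0,1]$, an odd primitive $\psi\bmod\ell$, and an odd squarefree $d\ge1$ coprime to $\ell$. For every large prime $z$ there is a prime $p$ with $\log p\asymp z$ and $k=dp\equiv3\pmod 4$ such that $\xi=(\frac\cdot k)$ satisfies (5) with an absolute constant $C$, has $n_\xi\sim z^a$, and has*
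$$M(\xi\psi)=(\Phi(a)+o(1))\frac{\varphi(d)}d\frac{\sqrt k}\pi\log z .$$

Taking $d=1$ and $a=e^{-1/2}$ gives Legendre symbols with $n_\xi\to\infty$ for which (1) is an asymptotic equality. Since $c_0<e^\gamma$, **Conjecture 4 of [BG] is false**. Taking $d=5$ and $\psi=\psi_3$ shows that the factor $\kappa$ is necessary for composite moduli.

We do not lower the unconditional exponent in (3), and for $\lambda\le0.441Z$ our exponent equals that of [BG]. Theorem C shows that $\Phi$ cannot be improved anywhere on the basis of (5) alone.

The use of delay equations follows Granville and Soundararajan [GS1]. The passage from $M(\chi)$ to logarithmic sums follows [GL, BG], and the moment argument in §5 is modelled on [MV1, BGGK]. We use standard facts from [MV2] freely.

## 2. The extremal problem

For a locally finite complex measure $\nu$ supported in some $[c,\infty)$ with $c>0$, let $\operatorname{Exp}\nu=\sum_{j\ge0}\nu^{*j}/j!$. Then $\operatorname{Exp}(\nu+\nu')=\operatorname{Exp}\nu*\operatorname{Exp}\nu'$. Let $\omega_I$ be the measure $dt/t$ on an interval $I$, and let $U(u)=\max(u,0)$.

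Take $\nu=-2\omega_{[1,B]}-\omega_{[B,\infty)}$. Multiplication by $t$ is a derivation for convolution, so $t\operatorname{Exp}\nu=(t\nu)*\operatorname{Exp}\nu$. This says that $u\mapsto(\operatorname{Exp}\nu)([0,u))$ satisfies the equation defining $\sigma_B$. Hence
$$F_B=U*\operatorname{Exp}(-2\omega_{[1,B]}-\omega_{[B,\infty)}). \tag{6}$$
The function $\sigma_1$ is Dickman's function $\rho$, so $P:=F_1$ is nondecreasing with limit $e^\gamma$. Write $P_\nu=P*\operatorname{Exp}\nu$. By (6), $F_B=P_{-\omega_{[1,B]}}$.

If $\nu,\nu'$ are supported in $[1,\infty)$ and have total variation at most $K$, then
$$\sup_u|P_\nu(u)-P_{\nu'}(u)|\le e^{\gamma+K}\sup_t|(\nu-\nu')([1,t])|. \tag{7}$$
This follows from the two identities
$$\operatorname{Exp}\nu-\operatorname{Exp}\nu'=(\nu-\nu')*\int_0^1\operatorname{Exp}(s\nu+(1-s)\nu')\,ds,$$
$$P*(\nu-\nu')(u)=\int_0^\infty\rho(v)\,(\nu-\nu')([1,u-v])\,dv.$$

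The next lemma shows that the value $-1$ is extremal, even among complex values.

**Lemma 2.** *Let $\mu$ be a positive measure on $[1,2]$ of mass $m$, and let $g$ be a complex measurable function with $|g|\le1$. If $u\le2$ or $m\le\frac13$, then $\operatorname{Re}P_{g\mu}(u)\ge P_{-\mu}(u)$. If $m\le\frac13$, then also $\frac23P\le P_{-\mu}\le P$.*

*Proof.* For $u\le2$ we have $P_{g\mu}(u)=P(u)+\int P(u-t)g(t)\,d\mu(t)$, and the claim is clear.

Let $m\le\frac13$. The functions $T_j=P*\mu^{*j}/j!$ are nonnegative and nondecreasing, so $T_{j+1}\le mT_j$. The alternating series $P_{-\mu}=\sum(-1)^jT_j$ therefore lies between $\frac23P$ and $P$.

Put $w=1+g$, $r=\int\operatorname{Re}w\,d\mu$ and $s=\int|w|\,d\mu\le\frac23$. Since $|w|^2\le2\operatorname{Re}w$, Cauchy–Schwarz gives $s^2\le2mr\le\frac23r$. Now expand $P_{g\mu}=P_{-\mu}*\operatorname{Exp}(w\mu)$. The linear term involves shifts of at most $2$, and all higher terms involve shifts of at least $2$. Therefore
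$$\operatorname{Re}P_{g\mu}(u)-P_{-\mu}(u)\ge P(u-2)\Big(\tfrac23r-\sum_{j\ge2}\frac{s^j}{j!}\Big)\ge P(u-2)\big(\tfrac23r-s^2\big)\ge0.\qquad\square$$

**Proof of Proposition 1.** Write $\sigma=\sigma_B$ and $F=F_B$. Integrating the delay equation once and then again gives
$$u\sigma(u)=F(u)-2F(u-1)+F(u-B),\qquad uF(u)=2\int_{u-1}^uF+\int_0^{u-B}F. \tag{8}$$
The second identity shows that $F$ has no first positive zero, so $F\ge0$. For $B\le2$ the delay equation gives
$$\sigma(u)=1-2\log u\ \text{ on }[1,B],\qquad\sigma(u)=1-\log(Bu)\ \text{ on }[B,2]. \tag{9}$$

*The range $e/2\le B\le\sqrt e$.* Here $\sigma\ge0$ up to $u_0=e/B\in[B,2]$, and $\sigma\le0$ on $[u_0,2]$. By (8),
$$F(u_0)=2(u_0-1)-(u_0-B)=B+e/B-2=:K_0.$$
We show that this is the global maximum.

For $2\le u\le\frac52$, (9) gives $\sigma(u-1)\ge1-2\log(u-1)\ge5-2u$ and $\sigma(u-B)\le1$. Hence $\sigma'(u)\le4-9/u$, and
$$\sigma(u)\le4(u-2)-9\log(u/2)\le0.$$
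The last step uses convexity and $9\log\frac54>2$. So $F\le K_0$ on $[0,\frac52]$.

Suppose $F$ exceeds $K_0$ somewhere. Choose $u>\frac52$ with $F(u)=\max_{[0,u]}F=K>K_0$. Since $F(v)\le v$ on $[0,2]$, (8) gives
$$uK\le2K+\tfrac12(\tfrac52-B)^2+(u-\tfrac52)K,$$
so $K\le(\frac52-B)^2$. But $K_0-(\frac52-B)^2$ is positive at $B=e/2$ and has derivative $6-2B-e/B^2>0$ in our range. This is a contradiction. Hence $\Phi(a)=1-2a+ea^2$ on $[e^{-1/2},2/e]$, which is the stated formula.

*The range $B\ge\sqrt e$.* We have $F_{\sqrt e}=F_B*\operatorname{Exp}\omega_{[\sqrt e,B]}\ge F_B$. Equality holds at $u=\sqrt e$, where $F_{\sqrt e}$ attains its maximum $c_0$. So $\Phi(a)=c_0a$ for $a\le e^{-1/2}$.

*The remaining assertions.* As $u\to\infty$, $F_B(u)\to e^\gamma/B$. Hence $\Phi(a)\ge e^\gamma a^2$, which exceeds $c_0a$ for $a\ge2/e$ because $2e^{\gamma-1}>1.31$. Also $\Phi(1)=e^\gamma$, and $\Phi$ is continuous by (7).

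It remains to prove $\Phi(a')-\Phi(a)\gg a'-a$ for $2/e\le a<a'\le1$. Put $G_a(u)=aF_{1/a}(u/a)$. Rescaling (6) gives $G_a=U*\operatorname{Exp}(-2\omega_{[a,1]}-\omega_{[1,\infty)})$, so
$$G_{a'}(u)=G_a*\operatorname{Exp}(2\omega_{[a,a']})(u)\ge G_a(u)+2\int_a^{a'}G_a(u-t)\frac{dt}t.$$
By (9), $G_a$ increases on $[0,2a]$, so its supremum may be taken over $u\ge2a$. For such $u$ we have $u-t\ge a/2$. Since $\log(e/2)<\frac13$, Lemma 2 gives $G_a(u-t)\ge\frac23aP(\frac12)=a/3$. Therefore $\Phi(a')-\Phi(a)\ge(a'-a)/3$. $\square$

## 3. Proof of Theorem B

Let $\mathcal F$ be the class of completely multiplicative functions with $|f|\le1$.

**Lemma 3.** *Let $y\ge2$ and $z=y^B$ with $1\le B\le B_0$. Let $f\in\mathcal F$ have $f(p)=1$ for $p<y$. Put $\mu=\sum_{y\le p\le z}p^{-1}\delta_{\log p/\log y}$ and $g(\log p/\log y)=f(p)$. Then, uniformly for $u\ge0$,*
$$L_{f_{\le z}}(y^u)=P_{g\mu}(u)\log y+O_{B_0}(1),\qquad P_{-\mu}(u)=F_B(u)+O_{B_0}(1/\log y).$$

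*Proof.* The second estimate follows from Mertens' theorem and (7).

For the first we use two standard estimates for smooth numbers [Te, Ch. III.5]. One is $\Psi(y^v,y)\ll y^ve^{-v/2}$. The other is
$$\Psi(y^v,y)=y^v\rho(v)\Big(1+O\Big(\frac{\log(v+1)}{\log y}\Big)\Big)\qquad(1\le v\le e^{\sqrt{\log y}}).$$
Partial summation gives, uniformly for real $v$,
$$\sum_{n\le y^v,\ p\mid n\Rightarrow p<y}\frac1n=P(v)\log y+O(1).$$

By the Euler product, the measure $\sum f(n)n^{-1}\delta_{\log n/\log y}$, taken over $n$ composed of primes in $[y,z]$, equals $\operatorname{Exp}(g\mu+\varepsilon)$. Here $\varepsilon$ comes from higher prime powers and has total variation $O(1/y)$. The whole measure has total variation $O_{B_0}(1)$. Convolving gives $L_{f_{\le z}}(y^u)=P_{g\mu+\varepsilon}(u)\log y+O_{B_0}(1)$, and (7) removes $\varepsilon$. $\square$

**Lemma 4.** *Let $2\le y=z^a\le z$. If $f\in\mathcal F$ satisfies (5) and $f(p)=1$ for $p<y$, then*
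$$\sup_x|L_f(x)|\ge\Phi(a)\log z-O_C(1).$$

*Proof.* Put $B=1/a$. Then $\Phi(a)\log z=(\sup F_B)\log y\ll\log y$, so we may assume $y$ is large. By (5) and Mertens' theorem,
$$L_f(x)=\sum_{m\le x}\frac{f_{\le z}(m)}mL_{f_{>z}}(x/m)=L_{f_{\le z}}(x)+O_C(1).$$
For $B\le\sqrt e$, Lemmas 2 and 3 now give
$$\operatorname{Re}L_f(y^u)\ge F_B(u)\log y-O_C(1),$$
provided $u\le2$ or $\mu$ has mass at most $\frac13$.

If $B\le e/2$, the mass is at most $\log(e/2)+O(1/\log y)<\frac13$, so every $u$ is allowed. If $e/2\le B\le\sqrt e$, the supremum of $F_B$ is attained at $u=e/B\le2$.

If $B>\sqrt e$, put $z'=y^{\sqrt e}$. Then $L_f(z')=L_{f_{\le z'}}(z')$. Lemmas 2 and 3, with $z'$ in place of $z$, show that its real part is at least $c_0\log y-O(1)$. $\square$

**Proof of Theorem B.** Since $\chi$ is even, primitive and nonprincipal, the function $\alpha\mapsto S_\chi(q\alpha)$ has Fourier series
$$\frac{\tau(\chi)}\pi\sum_{n\ge1}\frac{\bar\chi(n)}n\sin2\pi n\alpha. \tag{10}$$
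Its Fejér means are bounded by $M(\chi)$. Removing the Fejér weights changes the sum over $n$ by at most $1$. So for all $x$ and $\alpha$,
$$\Big|\sum_{n\le x}\frac{\bar\chi(n)}n\sin2\pi n\alpha\Big|\le\frac{\pi M(\chi)}{\sqrt q}+1.$$

Let $\xi'(n)=\xi(n)1_{(n,\ell)=1}$, which equals $\chi(n)\bar\psi(n)$. As $\psi$ is odd and primitive,
$$\sum_{b\bmod\ell}\bar\psi(b)\sin(2\pi bn/\ell)=-i\tau(\bar\psi)\psi(n).$$
Summing over $\alpha=b/\ell$ with weights $\bar\psi(b)$ therefore gives
$$\sup_x|L_{\xi'}(x)|\le\frac{\varphi(\ell)}{\sqrt\ell}\Big(\frac{\pi M(\chi)}{\sqrt q}+1\Big).$$

Let $y=\min(n_\xi,z)$. Define $f\in\mathcal F$ by $f(p)=1$ for $p<y$ and $f(p)=\xi(p)$ otherwise. Then $f$ satisfies (5). Let $Q$ be the product of $\ell$ and the primes $p<y$ dividing $k$. Then $\xi'(n)=f(n)1_{(n,Q)=1}$, so
$$L_f(x)=\sum_{m\mid Q^\infty}\frac{f(m)}mL_{\xi'}(x/m).$$
Since $Q/\varphi(Q)\le\ell/(\kappa\varphi(\ell))$, we obtain
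$$\sup_x|L_f(x)|\le\frac{\sqrt\ell}\kappa\Big(\frac{\pi M(\chi)}{\sqrt q}+1\Big).$$
Lemma 4 completes the proof. $\square$

## 4. Proof of Theorem A

**Lemma 5.** *Let $\xi$ be primitive modulo a large $k$, and let $z=(\log k)^Z$. Then $n_\xi\ll z$, and $\xi$ satisfies (5) with $C=O(1)$.*

*Proof.* Put $\eta=(1-\theta)/2$ and $\Theta(x)=\sum_{n\le x}\xi(n)\Lambda(n)$. By the functional equation, the nontrivial zeros of $L(s,\xi)$ lie in $2\eta\le\operatorname{Re}s\le\theta$. In
$$\int_0^x\Theta(t)\,dt=\frac1{2\pi i}\int_{(2)}-\frac{L'}L(s,\xi)\frac{x^{s+1}}{s(s+1)}\,ds,$$
move the contour to $\operatorname{Re}s=\eta$, where $L'/L\ll\log(k(|s|+2))$. There are $O(\log(k(|T|+2)))$ zeros with imaginary part in $[T,T+1]$. Hence
$$\int_0^x\Theta(t)\,dt\ll x^{1+\theta}\log k=x^2(z/x)^{2\eta}.$$
For $x\ge z$, take the difference over $[x,x+\Delta]$, where $\Delta=x(z/x)^\eta\in[x^{3/4},x]$. The Brun–Titchmarsh inequality shows that $\Theta$ varies by $O(\Delta)$ on this interval. Thus
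$$\Theta(x)\ll x(z/x)^\eta\qquad(x\ge z). \tag{11}$$
If $z\le x<n_\xi$, then $\Theta(x)\ge\sum_{p\le x}\log p-\log k\gg x$. So (11) gives $n_\xi\ll z$.

Now let $g=\xi_{>z}$ and $E(x)=\sum_{n\le x}g(n)\Lambda(n)/n$, which vanishes for $x\le z$. Proper prime powers $n>x$ contribute $O(x^{-1/2})$ to $\sum\Lambda(n)/n$. Partial summation in (11) therefore gives a constant $E_\infty\ll1$ with
$$E(x)=E_\infty+O\big(\min(1,(z/x)^\eta)\big)\qquad(x\ge1).$$
Consequently
$$T(x):=\sum_{n\le x}\frac{g(n)\log n}n=\sum_{m\le x}\frac{g(m)}mE(x/m)=E_\infty L_g(x)+O\Big(\sum_{m\le x}\frac{|g(m)|}m\min\big(1,(zm/x)^\eta\big)\Big).$$
By the upper bound sieve, the integers $m>1$ in any dyadic interval contribute $O(1/\log z)$ to $\sum|g(m)|/m$. So the error term is
$$\ll1+\frac1{\log z}\sum_{j\ge0}\min\big(1,(z2^{-j})^\eta\big)\ll1.$$
Since $T$ vanishes on $[1,z]$, partial summation gives
$$|L_g(x)-1|\le\frac{\sup_{t\le x}|T(t)|}{\log z}\ll\frac{1+\sup_{t\le x}|L_g(t)|}{\log z}.$$
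For large $z$ this first gives $|L_g|\le2$ everywhere, and then gives (5). $\square$

To prove Theorem A we may assume $k$ is large. Lemma 5 allows us to apply Theorem B with $\psi=\psi_3$, which gives
$$\Phi(a)\le\frac{\pi\sqrt3\,M(\chi)}{\kappa\sqrt q\log z}+O\Big(\frac1{\kappa\log z}\Big).$$
Apply the nondecreasing Lipschitz function $\Phi^{-1}$. Since $n_\xi\ll z$, we have $\log n_\xi\le a\log z+O(1)$, and Theorem A follows. $\square$

In the Corollary, $q=3k$. The order $g$ is even because $\xi$ is odd, so $\chi$ also has order $g$. The Corollary now follows from Theorem A, Proposition 1, and the value $c_0e^{-1/2-\gamma}=0.4418\ldots$.

## 5. Proof of Theorem C

In this section $z\to\infty$, and constants may depend on $a,d,\ell$. Write $e(\beta)=e^{2\pi i\beta}$, and let $\|\beta\|$ be the distance from $\beta$ to the nearest integer.

Put $y=z^a$. Define $f\in\mathcal F$ on primes $r$ by
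$$f(r)=1\quad(r<y),\qquad f(r)=-1\quad(y\le r\le z),\qquad f(r)=0\quad(r>z).$$
Lemma 3 and $F_B\ge0$ give
$$\sup_x|L_f(x)|=\Phi(a)\log z+O(1). \tag{12}$$

### Exponential sums for the extremal function

**Lemma 6.** *Uniformly for $x\ge1$ and real $\beta$,*
$$\sum_{n\le x}\frac{f(n)e(n\beta)}n=L_f\big(\min(x,1/\|\beta\|)\big)+o(\log z).$$

*Proof.* Rankin's trick gives $\sum_{n>z^V}|f(n)|/n\ll e^{-V}\log z$. So it suffices to treat $x\le z^V$ for each fixed $V$.

Put $N=1/\|\beta\|$. Replacing $e(n\beta)$ by $1$ for $n\le N$ costs $O(1)$. It remains to bound the sum over $N<n\le x$ when $x>N$.

Write $f=1*h$. Then $h$ is supported on integers with no prime factor below $y$, and $|h(r^j)|\le2$ for prime powers. Hence $h(n)\ll_V1$ for $n\le x$, and $\sum_{n\le x}|h(n)|/n\ll_V1$. The sum to be bounded equals
$$\sum_{n\le x}\frac{h(n)}n\sum_{N/n<m\le x/n}\frac{e(mn\beta)}m. \tag{13}$$
Let $R=(\log z)^3$. If $n\le N/2$, then $\|n\beta\|=n/N$ and the inner sum is $O(1)$. If $\|n\beta\|\ge R^{-2}$, the inner sum is $O(\log R)$. These $n$ contribute $O_V(\log\log z)$.

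We claim that, for $D\ge N/2$, only $O(D/R)$ integers $n\in(D,2D]$ have $h(n)\ne0$ and $\|n\beta\|<R^{-2}$. Such $n$ exceed $1$, so we may assume $2D\ge y$. The claim is clear if any two of them differ by more than $R$. Otherwise
$$\beta=b/s+\delta,\qquad(b,s)=1,\quad 1\le s\le R,\quad s|\delta|\le2R^{-2}.$$

- Suppose $D|\delta|<1/(4s)$. Then $s>1$, because $D\|\beta\|\ge\frac12$. Since $s<y$, the condition $h(n)\ne0$ forces $s\nmid n$. So $\|n\beta\|\ge1/(2s)>R^{-2}$, and there are no such $n$.
- Suppose $D|\delta|\ge1/(4s)$. In each class modulo $s$, the points $n\beta \bmod 1$ move in steps of $s|\delta|$ through a total distance at most $D|\delta|$. The count is therefore $\ll s(D|\delta|+1)R^{-2}/(s|\delta|)\ll D/R$.

This proves the claim. The inner sum in (13) is always $O_V(\log z)$. Summing over dyadic $D$, the remaining $n$ contribute $O_V((\log z)^2/R)=o(1)$. $\square$

### Choice of the modulus

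Let $W=4\prod_{r\le z}r$, $X=W^{100}$ and $H=X^{0.51}$, so that $\log X\asymp z$. By quadratic reciprocity there is a reduced class $b\bmod W$ whose positive members $m$ satisfy
$$dm\equiv7\pmod 8,\qquad\Big(\frac r{dm}\Big)=f(r)\quad\text{for all primes } r\le z,\ r\nmid d.$$
Let $\mathcal A$ be the set of members of this class in $(X,2X]$, so $|\mathcal A|=X^{0.99}$. The zero-free half-plane gives
$$\sum_{m\in\mathcal A}\Lambda(m)=X/\varphi(W)+O(X^{7/8}\log^2X).$$
Thus a proportion $\gg1/z$ of $\mathcal A$ is prime.

For $m\in\mathcal A$ and $Y=2^iz\le H$ with $i\ge0$, put
$$D_{Y,m}(\beta)=\sum_{\substack{Y<n\le2Y\\(n,W)=1}}\Big(\frac n{dm}\Big)\frac{e(n\beta)}n,\qquad D^*_{Y,m}=\max_\beta|D_{Y,m}(\beta)|.$$
Take $j=3$ if $Y\le X^{1/3}$, and $j=2$ otherwise. The polynomial $D_{Y,m}^j$ has $O(Y)$ frequencies, so Cauchy–Schwarz and Parseval give
$$(D^*_{Y,m})^{2j}\ll Y\int_0^1|D_{Y,m}|^{2j}\,d\beta=Y\sum_{n_1+\dots+n_j=n_{j+1}+\dots+n_{2j}}\frac1n\Big(\frac n{dm}\Big).$$
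Here each $n_i\in(Y,2Y]$ is coprime to $W$, and $n=n_1\cdots n_{2j}\ll X^{2.04}$.

Average over $m\in\mathcal A$. By the divisor bound, $O(Y^{j+\epsilon})$ tuples have $n$ a square, and they contribute $O(Y^{1-j+\epsilon})$.

Suppose $n$ is not a square. By reciprocity and $(n,W)=1$, the sum over $m$ is, up to sign, the sum of a nonprincipal character modulo $n$ over an interval of length $|\mathcal A|$. Burgess' estimate for arbitrary moduli [Bu] bounds it by
$$O(|\mathcal A|^{1/2}n^{3/16+\epsilon})=O(|\mathcal A|X^{-1/10}).$$
There are $O(Y^{2j-1})$ tuples in all. So, for either value of $j$,
$$\frac1{|\mathcal A|}\sum_{m\in\mathcal A}(D^*_{Y,m})^{2j}\ll Y^{-2+\epsilon}+X^{-1/10}.$$

By Markov's inequality, the proportion of $m$ with $D^*_{Y,m}>(\log Y)^{-3}$ for some $Y$ is
$$\ll\sum_Y(\log Y)^{18}\big(Y^{-2+\epsilon}+X^{-1/10}\big)\ll z^{-3/2}.$$
Hence some prime $p\in\mathcal A$ has $D^*_{Y,p}\le(\log Y)^{-3}$ for all $Y$. Put $k=dp$ and $\xi=(\frac\cdot k)$. This character is odd and primitive. Its least nonresidue is the least prime $\ge y$, so $n_\xi\sim z^a$.

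By the $L^1$ bound for the Dirichlet kernel, the partial sums of $D_{Y,p}$ are $O(D^*_{Y,p}\log Y)$. Summing over $Y$ gives, with an absolute constant,
$$\sum_{1<n\le x}\frac{\xi_{>z}(n)e(n\beta)}n\ll\frac1{\log z}\qquad(x\le H,\ \beta\in\mathbb R). \tag{14}$$
Inclusion–exclusion and the Pólya–Vinogradov inequality give, for all $x$,
$$\sum_{n\le x}\xi_{>z}(n)\ll2^{\pi(z)}\sqrt k\log k=X^{1/2+o(1)}.$$
So the terms $n>H$ contribute $O(X^{-0.01+o(1)})$ to $L_{\xi_{>z}}(x)$. Together with (14), this proves (5).

### Evaluation of $M(\xi\psi)$

Let $\chi=\xi\psi$ and $q=k\ell$. Theorem B gives the required lower bound, since $\kappa=\varphi(d)/d$.

For the upper bound, Pólya's formula allows us to truncate (10) at $H$, with error $O(1+q\log q/H)=o(\sqrt q)$. Factoring $\xi=\xi_{\le z}*\xi_{>z}$ and using (14) and Mertens' theorem, we get, uniformly in $\beta$,
$$\sum_{n\le H}\frac{\xi(n)e(n\beta)}n=\sum_{n\le H,\ (n,d)=1}\frac{f(n)e(n\beta)}n+O(1).$$
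The same holds with $\bar\psi(n)$ inserted on both sides, because $\bar\psi$ is a fixed linear combination of additive characters. By the Chinese remainder theorem and $|\tau(\bar\psi)|=\sqrt\ell$,
$$1_{(n,d)=1}\bar\psi(n)=\sum_{j\bmod d\ell}w_j\,e\Big(\frac{jn}{d\ell}\Big),\qquad|w_j|\le\frac{\varphi(d)}{d\sqrt\ell}.$$
At most one $j$ has $\|\beta+j/(d\ell)\|<1/(2d\ell)$. By Lemma 6, every other $j$ contributes $o(\log z)$. Applying Lemma 6 and (12) to the remaining $j$ gives
$$\Big|\sum_{n\le H}\frac{\bar\chi(n)e(n\beta)}n\Big|\le\frac{\varphi(d)}{d\sqrt\ell}\big(\Phi(a)+o(1)\big)\log z.$$
Taking $\beta=\pm\alpha$ in the truncated series (10) yields
$$M(\chi)\le(\Phi(a)+o(1))\frac{\varphi(d)}d\frac{\sqrt k}\pi\log z.\qquad\square$$

**Remark.** In this section the half-plane was used only to count the primes in $\mathcal A$. At most $\sum_{z<r\le\sqrt{2X}}(|\mathcal A|/r^2+1)=o(|\mathcal A|)$ members of $\mathcal A$ fail to be squarefree, and the proof works with a squarefree $m$ in place of $p$. The disproof of [BG, Conjecture 4] is therefore independent of [OAI].
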